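# Linking invariants in the optimal dimension range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koschorke attached normal bordism classes $\widetilde\omega_\pm(f)$ to a link map $f:M_1^{m_1}\amalg M_2^{m_2}\to N^n\times\mathbb R$. We show that they solve both the unlinking problem and the link homotopy problem whenever $2(m_1+m_2)\le 3n-2$, with no assumption on tangent bundles. For spheres of codimension at least three we obtain an explicit bijection, and we give a counterexample for every dimension combination outside this range.

The positive results follow from a sharp estimate for an arbitrary target manifold $Q^q$. The map from the space of link maps to its quadratic approximation is $(3q-2m_1-2m_2-4)$-connected.

## 1. Introduction

Let $M_1,M_2$ be closed smooth manifolds of dimensions $m_1,m_2$, and put $M=M_1\times M_2$, $m=m_1+m_2$ and $I=[0,1]$. Let $Q^q$ and $N^n$ be smooth manifolds without boundary, with $N$ connected and $n\ge1$. A *link map*
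$$f=f_1\amalg f_2:\ M_1\amalg M_2\longrightarrow Q$$
is a pair of continuous maps with disjoint images. A *link homotopy* is a path of link maps.

For $Q=N\times\mathbb R$ write $f_i=(f_i',f_i'')$. Given $\varepsilon=\pm$, call $f$ *$\varepsilon$-unlinkable* if a link homotopy achieves $\varepsilon f_1''(x_1)>\varepsilon f_2''(x_2)$ for all $(x_1,x_2)\in M$. Building on Hatcher and Quinn [HQ], Koschorke [Ko] turned the overcrossings and undercrossings of $f$ into obstructions $\widetilde\omega_+(f)$ and $\widetilde\omega_-(f)$. Their definition is recalled in section 4.

**Question.** In exactly which dimensions are these invariants complete?

Three kinds of partial answers are known.

- Koschorke's classification and unlinking theorems [Ko, 1.1 and 2.13] require $m_1+1,\ m_2\le 2n-m-2$, up to interchanging the components. This forces $3m\le 4n-5$. They also need a stable parallelization or an immersion hypothesis.
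- For spheres in Euclidean space, Habegger and Kaiser [HK] reached $2m\le 3n-2$; see also [SM]. This bound is known to be sharp in certain dimensions. Polyhedra in Euclidean space were treated up to link concordance, in a weakened metastable range, in [SA].
- For general $Q$, Munson [Mu] and Klein and Williams [KW] defined a linking map $\ell$ on the level of spaces. Goodwillie and Munson [GM] proved that it is $(2q-2m-3)$-connected. This gives no information when $m\ge q-1$.

We settle the question for spherical link maps of codimension at least three. Let $BLM_{m_1,m_2}(N\times\mathbb R)$ be the set of based link homotopy classes of based link maps $S^{m_1}\amalg S^{m_2}\to N\times\mathbb R$. Let $\Lambda N$ be the based loop space of $N$.

**Theorem 1.1.** *Assume $1\le m_1,m_2\le n-2$, let $\varepsilon=\pm$, and consider the map*
$$BLM_{m_1,m_2}(N\times\mathbb R)\longrightarrow \Omega^{fr}_{m-n}(\Lambda N)\times\pi_{m_1}(N)\times\pi_{m_2}(N),\qquad [f]\mapsto(\widetilde\omega_\varepsilon(f),[f_1'],[f_2']).$$

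*(a) If $2m\le 3n-1$, it is onto for every $N$.*

*(b) If $2m\le 3n-2$, it is bijective for every $N$.*

*(c) If $2m\ge 3n-1$, it fails to be injective for some parallelizable $N$. In fact, some link map with nulhomotopic components and $\widetilde\omega_+=\widetilde\omega_-=0$ is not $\varepsilon$-unlinkable for either $\varepsilon$.*

For arbitrary closed manifolds no restriction on the codimensions is needed. Theorem 4.3 gives their classification, and it has the following consequence.

**Theorem 1.2.** *If $2m\le 3n-2$, a link map $f:M_1\amalg M_2\to N\times\mathbb R$ is $\varepsilon$-unlinkable if and only if $\widetilde\omega_\varepsilon(f)=0$.*

The positive results come from a statement which does not involve the factor $\mathbb R$. A *formal link map* consists of an arbitrary map $f_1\amalg f_2$ into $Q$ and a continuous family of paths $\gamma_x:I\to Q$, $x=(x_1,x_2)\in M$, with
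$$\gamma_x(0)=f_1(x_1),\qquad \gamma_x(1)\ne f_2(x_2).$$
The space $\mathcal F$ of formal link maps is a model for the quadratic approximation studied in [Mu]. It contains the space $\mathcal L$ of link maps as the subspace where all paths are constant. For $Q=\mathbb R^q$ we have $\mathcal F\simeq\operatorname{Map}(M,S^{q-1})$, and the inclusion corresponds to the Gauss map.

**Theorem 1.3.** *For all compact polyhedra $M_1,M_2$ of dimensions $m_1,m_2$ and every $Q^q$, the inclusion $\mathcal L\subset\mathcal F$ is $(3q-2m-4)$-connected.*

This estimate is sharp (proposition 5.4), and it improves the Goodwillie–Munson theorem (corollary 3.5).

In the proof we regard crossings as the edges of a graph whose vertices are the points of $M_1\amalg M_2$. In our range this graph is generically a union of stars (section 2). We use this first to shorten the paths $\gamma_x$, and then to remove them one coordinate at a time (section 3). The second step adapts the removal of singularities of Gromov and Eliashberg [GE], which Szűcs [Sz] applied to Haefliger's embedding theorem. The counterexamples in section 5 come from cycles of length four in the same graph. We do not discuss the higher invariants needed beyond our range.

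The bordism groups in the next two examples are supplied by [Ko, 4.1].

**Example 1.4: $N=S^1\times S^2\times S^8$.** The classification in [Ko] stops at $m=13$, and ours at $m=15$. For instance,
$$BLM_{7,8}(N\times\mathbb R)\ \cong\ (\mathbb Z_{24}\oplus\mathbb Z_2\oplus\mathbb Z_2\oplus\mathbb Z)[X^{\pm1}]\ \times\ \mathbb Z_2\ \times\ (\mathbb Z_2\oplus\mathbb Z).$$

**Example 1.5: $N=(S^1)^3\times S^2$.** For two 3-spheres, [Ko, 1.3] realizes all values of $\widetilde\omega_\pm$ but gives no classification. Theorem 1.1 yields
$$BLM_{3,3}(N\times\mathbb R)\ \cong\ \Bigl(\bigoplus_{\mathbb Z^3}(\mathbb Z_2\oplus\mathbb Z)\Bigr)\times\mathbb Z\times\mathbb Z.$$

## 2. Formal link maps and star-like graphs

In sections 2 and 3, $M_1$ and $M_2$ are compact polyhedra in Euclidean spaces. We embed $Q$ as a closed submanifold of some $\mathbb R^L$. Let $\pi$ be the nearest point retraction of a tubular neighbourhood onto $Q$. Fix an integer $k$ with
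$$0\le k\le 3q-2m-4,\tag{2.1}$$
and put
$$D=I^k,\qquad V=D\times(M_1\amalg M_2),\qquad W=D\times M_1\times M_2.$$
We view $w=(t,x_1,x_2)\in W$ as an *edge* with the *ends* $w_1=(t,x_1)$ and $w_2=(t,x_2)$ in $V$.

A map $(D,\partial D)\to(\mathcal F,\mathcal L)$ will be called a *family*. It consists of a map $f:V\to Q$ and paths $\gamma_w$, $w\in W$, such that
$$\gamma_w(0)=f(w_1),\qquad \gamma_w(1)\neq f(w_2),\qquad \gamma_w\text{ is constant over }\partial D.\tag{2.2}$$
To prove theorem 1.3 we must deform each family, through families, until all its paths are constant.

**Definition 2.3.** A compact set $Y\subset W$ is *star-like* if every edge in $Y$ has an end which belongs to no other edge in $Y$.

In this case two vertices in the same component of the abstract graph $(V,Y)$ are joined by at most two edges.

**Lemma 2.4.** *Let $W_0\subset W$ be compact and let $g_1,g_2:W_0\times I\to Q$ be Lipschitz. Then there are arbitrarily small Lipschitz maps $\alpha:V\to\mathbb R^L$ for which*
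$$Y(\alpha)=\{w\in W_0\mid \pi(g_1(w,s)+\alpha(w_1))=\pi(g_2(w,s)+\alpha(w_2))\text{ for some }s\in I\}$$
*is star-like.*

*Proof.* We must exclude quintuples $(t,x_1,y_1,x_2,y_2)$ with $x_i\ne y_i$ in $M_i$ for which the three edges $(t,x_1,x_2)$, $(t,x_1,y_2)$, $(t,y_1,x_2)$ lie in $Y(\alpha)$. The quintuples whose three edges lie in $W_0$ form a countable union of compact sets $P$, on each of which the four vertices range over pairwise disjoint compact subsets of $V$.

Let $\alpha$ vary in a small open ball of the Banach space of Lipschitz maps. The maps $\alpha$ which exclude all of $P$ form an open set. By Baire's theorem it suffices to show that this set is dense.

Choose Lipschitz functions $\psi_1,\psi_2,\psi_3$ equal to $1$ on the range of $(t,x_2)$, $(t,y_2)$, $(t,y_1)$, respectively, and to $0$ on the other three ranges. Replace $\alpha$ by $\alpha+\sum\psi_jc_j$ with small $c_j\in\mathbb R^L$. The three coincidence equations take the form
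$$\pi(G_1)=\pi(G_2+c_1),\qquad \pi(G_3)=\pi(G_4+c_2),\qquad \pi(G_5+c_3)=\pi(G_6+c_1),$$
where the $G_j$ are Lipschitz maps on $P\times I^3$ which do not depend on $c=(c_1,c_2,c_3)$.

Since $\pi$ is a submersion, this triangular system has rank $3q$ in $c$. By the implicit function theorem, $3q$ coordinates of a solution $c$ are locally Lipschitz functions of the other $3L-3q$ coordinates and of the point in $P\times I^3$. Hence the values of $c$ which admit a solution form a set of Hausdorff dimension at most
$$(k+2m+3)+(3L-3q)<3L.$$
So almost every small $c$ excludes $P$. ∎

This is the only place where the upper bound in (2.1) is used.

**Lemma 2.5.** *Let $Y$ be star-like, let $\delta>0$, and let $\xi_1,\xi_2:Y\to\mathbb R^L$ be continuous with $|\xi_i|\le\delta$. Let $Z\subset V$ be closed, and assume $\xi_i(w)=0$ whenever $w_i\in Z$. Then there is a Lipschitz map $\xi:V\to\mathbb R^L$ with $|\xi|\le\delta$, $\xi|Z=0$ and*
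$$|\xi_1(w)-\xi(w_1)|+|\xi_2(w)-\xi(w_2)|<\tfrac32\delta\qquad\text{for all } w\in Y.$$

*Proof.* For $z\in V$ put $S(z)=\{\xi_i(w)\mid w\in Y,\ w_i=z\}$. The graph of this set-valued function is compact. Hence so is
$$B=\{z\mid \operatorname{diam}S(z)\ge\delta/4\}.$$
Since $Y$ is star-like, no edge of $Y$ has both ends in $B$. By compactness the same holds for some open neighbourhood $O$ of $B$.

Call a vector $y$ *good for $z$* if it satisfies these conditions:

- $|y|\le\delta$, and $y=0$ if $z\in Z$;
- $|y-y'|<5\delta/4$ for all $y'\in S(z)$;
- if $z\notin O$, then $|y-y'|<\delta/4$ for all $y'\in S(z)$.

The good vectors form a convex set. It is nonempty: take $0$ if $z\in O\cup Z$ or $S(z)=\emptyset$, and any element of $S(z)$ otherwise. A vector which is good for $z$ is good for all nearby points, because the graph of $S$ is compact and $O$ and $V-Z$ are open.

A Lipschitz partition of unity therefore yields a map $\xi$ such that $\xi(z)$ is good for every $z$. Each edge of $Y$ has an end outside $O$, and the inequality follows. ∎

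The next statement is a version, with control of supports, of a familiar fact about sums of functions of one variable (compare Sternfeld [St]).

**Corollary 2.6.** *Let $Y$ be star-like and let $u:Y\to[-\delta,\delta]$ be continuous. Let $Z\subset V$ be a closed union of components of the graph $(V,Y)$, and assume that $u$ vanishes on the edges of these components. Then $u$ is a uniform limit of functions $w\mapsto a(w_1)-a(w_2)$, where $a:V\to[-2\delta,2\delta]$ is Lipschitz and $a|Z=0$.*

*Proof.* Apply lemma 2.5 to $\xi_1=u/2$ and $\xi_2=-u/2$, with the bound $\delta/2$. The remainder $u(w)-\xi(w_1)+\xi(w_2)$ satisfies the same hypotheses as $u$, with $3\delta/4$ in place of $\delta$. Iterate, and let $a$ be a partial sum of the resulting functions $\xi$. Then $|a|\le\frac\delta2\sum_{j\ge0}(3/4)^j=2\delta$. ∎

## 3. From formal link maps to link maps

For nearby points $y,z\in Q$ let $[y,z]$ denote the path $s\mapsto\pi((1-s)y+sz)$. A family has *size at most $R$* if each path $\gamma_w:I\to\mathbb R^L$ is $R$-Lipschitz. By a *pair* we mean maps $f:V\to Q$ and $e:W\to Q$ with $e(w)\ne f(w_2)$ for all $w$.

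**Proposition 3.1.** *Given a family, there is a compact set $K\subset Q$ such that the family can be deformed into Lipschitz families of arbitrarily small size with values in $K$.*

*Proof.* Approximate $f$ by a Lipschitz map into $Q$. Approximate $\gamma_w(s)-f(w_1)$ by a Lipschitz map which vanishes for $s=0$ and over $\partial D$. After adding these and applying $\pi$, we may assume that the family is Lipschitz, of size at most $R_0>0$. Let $K$ consist of the points of $Q$ at distance at most $9R_0+1$ from $f(V)$.

Let $\delta>0$ be small. All constants in the terms $O(\delta^2)$ below depend only on $K$. For $y,z\in K$ and $v\in\mathbb R^L$ with $|y-z|,|v|\le10\delta$, Taylor's formula gives
$$\begin{gathered}
|\pi(y+v)-z|\le|y+v-z|+O(\delta^2),\\
[y,z](s)=(1-s)y+sz+O(\delta^2),\\
[y,z]\text{ has speed at most }|y-z|+O(\delta^2).
\end{gathered}\tag{3.2}$$
Moreover $y\mapsto\pi(y+v)$ is injective on $K$, since it is $C^1$-close to the identity near $K$.

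We will deform a Lipschitz family of size at most $R$, where $6\delta\le R\le R_0$, into one of size at most $R-\delta/4$, moving $f$ by at most $2\delta$. After at most $4R_0/\delta$ repetitions the size is less than $6\delta$. In total $f$ has then moved by at most $8R_0$, so everything takes place in $K$. This will prove the proposition.

*Step 1: straightening the ends.* Put
$$a(w)=\gamma_w(\delta/R),\qquad b(w)=\gamma_w(1-4\delta/R),\qquad e(w)=\gamma_w(1).$$
Let $\mu_w$ be the portion of $\gamma_w$ between the first two parameter values. Consider pairs $(\hat f,\hat e)$ which agree with $(f,e)$ over $\partial D$ and satisfy $|\hat f(w_1)-a(w)|\le 10\delta$ and $|\hat e(w)-b(w)|\le10\delta$. Each of them defines a family with the paths
$$[\hat f(w_1),a(w)]\cdot\mu_w\cdot[b(w),\hat e(w)].\tag{3.3}$$
Linear interpolation followed by $\pi$ deforms the given family into the one defined by $(f,e)$. From now on we deform only the pair.

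*Step 2: general position.* Let $\sigma_w=[b(w),e(w)]$. Apply lemma 2.4 to $g_1(w,s)=\sigma_w(s)$ and $g_2(w,s)=f(w_2)$, and put
$$f^*=\pi(f+\alpha),\qquad \sigma_w^*=\pi(\sigma_w+\alpha(w_1)).$$
Then $Y=\{w\mid f^*(w_2)\in\sigma_w^*(I)\}$ is star-like.

For small $\alpha$ there are no such edges over a fixed neighbourhood of $\partial D$. So we may cut $\alpha$ off there and make it vanish over $\partial D$. We take $|\alpha|\le\delta^2$, and so small that the multiples $\tau\alpha$, $\tau\in I$, deform $(f,e)$ through pairs into $(f^*,\sigma^*(1))$.

*Step 3: shortening.* The vectors
$$\xi_1(w)=a(w)-f(w_1),\qquad \xi_2(w)=\tfrac14\bigl(b(w)-e(w)\bigr)$$
have length at most $\delta$. Lemma 2.5 gives a map $\xi$, vanishing over $\partial D$, such that
$$d(w):=|\xi_1(w)-\xi(w_1)|+|\xi_2(w)-\xi(w_2)|$$
is less than $3\delta/2$ on $Y$. On all of $W$ we have $d\le4\delta$. Choose a Lipschitz function $\rho:W\to[\frac14,1]$ with $\rho=1$ on $Y$ and $\rho=\frac14$ where $d\ge3\delta/2$.

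First slide the end point along $\sigma^*_w$ from $\sigma_w^*(1)$ to $\sigma_w^*(\rho(w))$. It moves only when $w\notin Y$, so it never meets $f^*(w_2)$. Then let $\tau$ run through $I$ in
$$\hat f=\pi(f^*+\tau\xi),\qquad \hat e(w)=\pi\bigl(\sigma_w^*(\rho(w))+\tau\xi(w_2)\bigr).$$
The points $\hat e(w)$ and $\hat f(w_2)$ stay distinct, being the images of distinct points under one injective map. Nothing moves over $\partial D$.

By (3.2) we have $\sigma_w^*(\rho)=b(w)-4\rho\,\xi_2(w)+O(\delta^2)$. Hence, at $\tau=1$,
$$|\hat f(w_1)-a(w)|+|\hat e(w)-b(w)|\ \le\ d(w)+(4\rho(w)-1)\delta+O(\delta^2)\ \le\ \tfrac92\delta+O(\delta^2).$$
Finally, traverse the three pieces of (3.3) in times proportional to
$$|\hat f(w_1)-a(w)|+\tfrac{\delta}{20},\qquad R-5\delta,\qquad |\hat e(w)-b(w)|+\tfrac\delta{20}.$$
These are positive Lipschitz functions of $w$. For small $\delta$ they bound the Lipschitz constants of the three pieces, each parametrized by $I$, and their sum is at most $R-\delta/4$. Also $|\hat f-f|\le\delta+O(\delta^2)\le 2\delta$. ∎

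Call a pair $(f,e)$ *exact at $w$* if $e(w)=f(w_1)$. Call it *$\eta$-small* if $|e(w)-f(w_1)|<\eta$ for all $w$.

**Proposition 3.4.** *Let $U\cong\mathbb R^q$ be a chart of $Q$, with closed balls $B(r)$ about the origin. For every $\eta'>0$ there is $\eta>0$ with the following property. Each $\eta$-small Lipschitz pair $(f,e)$ can be deformed into a Lipschitz pair which is exact at all $w$ for which originally $f(w_1)\in B(2)$. The deformation moves no value by more than $\eta'$, and it preserves exactness wherever it holds.*

*Proof.* We use the linear structure and norm of the chart, with standard basis $\mathbf u_1,\dots,\mathbf u_q$. Put $V(r)=f^{-1}(B(r))$ for the original map $f$. These sets remain fixed during the proof.

Let $0<\delta<1/(100q)$. For small $\eta$ the vector
$$v(w)=e(w)-f(w_1)$$
is defined and has length at most $\delta$ when $w_1\in V(8)$, while $e(w)\notin B(7)$ for all other $w$. Choose a Lipschitz function $\chi:V\to I$ equal to $1$ on $V(2)$ and to $0$ outside $V(3)$.

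We perform $q$ steps. The $l$-th step multiplies the coordinate $v_l(w)$ by $1-\chi(w_1)$ and leaves the other coordinates of $v$ unchanged. It moves $f$ by at most $3\delta$, and only on $V(7)$. It changes $e(w)$ only if $w_1\in V(7)$. Thus all total displacements are less than $1/10$, and they tend to zero with $\delta$. The proposition follows once these steps are constructed.

Fix $l$, and put
$$W_0=\{w\mid w_1\in V(5),\ w_2\in V(6)\},\qquad h(w)=e(w)-f(w_2)\quad(w\in W_0).$$
Apply lemma 2.4, with target $\mathbb R^q$, to
$$g_1(w,s)=e(w)+(10s-5)\delta\,\mathbf u_l,\qquad g_2(w,s)=f(w_2).$$
Cut off the resulting $\alpha$ outside $V(6)$ so that it vanishes outside $V(7)$. Add $\alpha$ to $f$ and $\alpha(w_1)$ to $e(w)$. We take $|\alpha|\le\delta$ and so small that this is a deformation of pairs. It does not change $v$. Afterwards
$$Y=\{w\in W_0\mid h(w)\in[-5\delta,5\delta]\,\mathbf u_l\}$$
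is star-like.

Let $Z$ be the union of those components of the graph $(V,Y)$ which meet the closure of $V-V(4)$. Every vertex of $Z$ is joined to this closure by at most two edges, so $Z$ is closed. The ends of an edge of $Y$ have images at distance at most $6\delta$, so $Z$ misses $V(3)$.

Therefore corollary 2.6 applies to $u(w)=\chi(w_1)v_l(w)$. Since $h$ has no zero on the compact set $Y$, we obtain a Lipschitz function $a$ with $|a|\le2\delta$, vanishing outside $V(4)$, such that
$$|a(w_1)-a(w_2)-u(w)|<|h(w)|\qquad\text{for } w\in Y.$$
Consider the deformation
$$f_\tau=f+\tau a\,\mathbf u_l,\qquad e_\tau(w)=e(w)+\tau\bigl(a(w_1)-u(w)\bigr)\mathbf u_l,\qquad\tau\in I.$$
It multiplies $v_l(w)$ by $1-\tau\chi(w_1)$. It remains to check that $e_\tau(w)\ne f_\tau(w_2)$.

- On $W_0$ the difference is $h(w)+\tau\bigl(a(w_1)-a(w_2)-u(w)\bigr)\mathbf u_l$. On $Y$ it is nonzero by the choice of $a$. On $W_0-Y$ it is nonzero because the added multiple of $\mathbf u_l$ has length at most $5\delta$.
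- If $w_1\in V(5)$ and $w_2\notin V(6)$, then $e_\tau(w)$ lies in $B(5.5)$ and $f_\tau(w_2)$ does not.
- If $w_1\notin V(5)$, then $e_\tau(w)$ is stationary and lies outside $B(4.5)$. The point $f_\tau(w_2)$ is either stationary or stays inside $B(4.5)$. ∎

*Proof of theorem 1.3.* Given a family, take $K$ as in proposition 3.1. Choose finitely many charts whose balls $B(1)$ cover $K$. We will apply proposition 3.4 in these charts, one after another.

Choose the tolerances in reverse order, so that each application leaves a pair which is small enough for the next. Make the total displacement so small that points starting in a ball $B(1)$ stay in the corresponding $B(2)$, and that the paths $[f(w_1),e(w)]$ remain defined.

By proposition 3.1 we may assume that the family has size less than the first tolerance. After a further deformation its paths are $[f(w_1),e(w)]$. The successive deformations of $(f,e)$ preserve exactness over $\partial D$, so they give deformations of families. At the end the pair is exact everywhere, and all paths are constant. ∎

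Let $\mathcal M$ be the space of all maps $M_1\amalg M_2\to Q$. Consider the space of pairs $(\gamma,y)$, where $\gamma$ is a path in $Q$ and $\gamma(1)\ne y$. It fibres over $Q\times Q$ via $(\gamma(0),y)$, because the complement of the diagonal is a bundle over $Q$. Hence $\mathcal F\to\mathcal M$ is a fibration. Its fibre $\mathcal F(f)$ is a space of sections over $M$, whose fibre is the homotopy fibre $\Phi$ of $Q-\{\text{point}\}\to Q$.

**Corollary 3.5.** *For closed manifolds $M_1,M_2$ and $q\ge2$, the linking map $\ell$ of [GM] is $\min(3q-2m-4,\ 2q-m-3)$-connected.*

*Proof.* By its definition [GM, section 2], $\ell$ is the composite of three maps. The first is $\operatorname{hofibre}_f(\mathcal L\to\mathcal M)\to\mathcal F(f)$, which is $(3q-2m-4)$-connected by theorem 1.3. The second is fibrewise stabilization of sections. Since $\Phi$ is $(q-2)$-connected, it is $(2q-3-m)$-connected by Freudenthal's theorem. The third is an equivalence. ∎

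**Remark 3.6.** The proof of theorem 1.3 also applies to three or more components, of dimensions $m_1\ge m_2\ge m_3\ge\cdots$. Put $V=D\times\coprod M_i$ and $W=D\times\coprod_{i<j}M_i\times M_j$. Only lemma 2.4 changes. Paths with four distinct vertices are excluded as before. Triangles must also be excluded, and the same argument applied to two of their edges does this if $k+m_1+m_2+m_3+2<2q$. The resulting connectivity is
$$\min(3q-2m_1-2m_2-4,\ \ 2q-m_1-m_2-m_3-3).$$

## 4. Completeness of the obstructions $\widetilde\omega_\pm$

We return to closed manifolds $M_1,M_2$ and to $Q=N\times\mathbb R$. The connectivity in theorem 1.3 is now $3n-2m-1$.

For any $f\in\mathcal M$ let $E(f)$ be the space of pairs $(x,\theta)$, where $x\in M$ and $\theta$ is a path in $N$ from $f_1'(x_1)$ to $f_2'(x_2)$. Let $\widetilde\varphi$ be the pullback to $E(f)$ of the virtual bundle $f_1'^*TN-TM$.

Given a formal link map $(f,\gamma)$, write $\gamma_x=(\gamma_x',\gamma_x'')$ and $\gamma_x(1)=(e'(x),e''(x))$. After a small perturbation,
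$$C_\varepsilon=\{x\in M\mid e'(x)=f_2'(x_2),\ \ \varepsilon e''(x)<\varepsilon f_2''(x_2)\}\tag{4.1}$$
is a closed submanifold of codimension $n$. It maps to $E(f)$ by $x\mapsto(x,\gamma_x')$. Transversality and transport along $\gamma'_x$ identify its normal bundle with $f_1'^*TN$. These data define a normal bordism class
$$\widetilde\omega_\varepsilon(f,\gamma)\in\Omega_{m-n}(E(f);\widetilde\varphi).$$
When all paths are constant, this is the invariant $\widetilde\omega_\varepsilon(f)$ of [Ko, 2.7].

A path $F$ in $\mathcal M$ induces an isomorphism $F_*$ between the bordism groups at its ends. It depends only on the homotopy class of $F$ relative to the ends. Applying (4.1) to a path in $\mathcal F$ which covers $F$, we see that $F_*$ carries the invariant of its initial point to that of its end point.

The next statement is a standard Pontryagin–Thom argument (compare [HQ], [KW]).

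**Proposition 4.2.** *The map $\widetilde\omega_\varepsilon:\pi_0\mathcal F(f)\to\Omega_{m-n}(E(f);\widetilde\varphi)$ is onto if $m\le2n-1$ and injective if $m\le2n-2$.*

*Proof.* We may assume that $f$ is smooth. Represent a given class by a manifold $C$. If $m\le 2n-1$, then $2\dim C<m$ and $\dim C<n$. So we may embed $C$ in $M$ and destabilize the bundle data. Using the given paths, we obtain an isomorphism of the normal bundle of $C$ with $f_2'^*TN$.

The exponential map now defines $e'$ on a closed tubular neighbourhood of $C$. It meets $f_2'$ exactly along $C$, transversely and with the prescribed normal data. By homotopy lifting, the given paths over $C$ extend to paths $\gamma_x'$ from $f_1'(x_1)$ to $e'(x)$ over this neighbourhood. Paths with a prescribed initial point form a contractible space. Hence $\gamma'$, and with it $e'$, extends over $M$.

The coincidence set of $e'$ and $f_2'$ is the disjoint union of $C$ and another closed set $C'$. Choose $e''$ so that $\varepsilon(e''-f_2'')$ is negative on $C$ and positive on $C'$, and let $\gamma''_x$ be linear. This formal link map realizes the given class.

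For injectivity, perform the same construction on $M\times I$ relative to $M\times\partial I$, starting from a bordism between the two loci. The required inequalities are $2(m-n+1)<m+1$ and $m-n+1<n$. Both say that $m\le2n-2$. ∎

**Theorem 4.3.** *Let $M_1,M_2$ be closed manifolds and let $\varepsilon=\pm$.*

*(a) Assume $2m\le3n-1$. For every $f\in\mathcal M$ and every $\omega\in\Omega_{m-n}(E(f);\widetilde\varphi)$, there is a homotopy $F$ from $f$ to a link map $\hat f$ with $\widetilde\omega_\varepsilon(\hat f)=F_*\omega$.*

*(b) Assume $2m\le3n-2$. A homotopy $F$ between link maps $f$ and $\hat f$ can be deformed, relative to its ends, into a link homotopy if and only if $F_*\widetilde\omega_\varepsilon(f)=\widetilde\omega_\varepsilon(\hat f)$.*

*Proof.* (a) The hypothesis implies $m\le2n-1$. By proposition 4.2, $\omega$ is the invariant of some $(f,\gamma)$. Theorem 1.3 joins $(f,\gamma)$ to a point of $\mathcal L$. Let $F$ be the projection of this path to $\mathcal M$.

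(b) Necessity was noted above. Conversely, lift $F$ to a path in $\mathcal F$ which starts at $f$. It ends at a point $(\hat f,\gamma)$ with the same invariant as $\hat f$. The hypothesis implies $m\le2n-2$, so proposition 4.2 lets us continue the path inside $\mathcal F(\hat f)$ to $\hat f$. By theorem 1.3 the whole path can be deformed into $\mathcal L$ relative to its ends. Project this deformation to $\mathcal M$. ∎

*Proof of theorem 1.2.* Translate $f_1$ far in the direction $\varepsilon$ of $\mathbb R$. The resulting link map $\hat f$ is $\varepsilon$-unlinked, so $\widetilde\omega_\varepsilon(\hat f)=0$. If also $\widetilde\omega_\varepsilon(f)=0$, theorem 4.3(b) turns the translation into a link homotopy. The converse follows from link homotopy invariance. ∎

## 5. Spherical link maps

Let $M_i=S^{m_i}$ with $1\le m_1,m_2\le n-2$. Based link maps send the two base points to fixed distinct points of $N\times\{0\}$.

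Both spheres are $(m-n+1)$-connected. Therefore the inclusion of the fibre of $E(f)\to M$ over the base point induces an isomorphism
$$\Omega^{fr}_{m-n}(\Lambda N)\cong\Omega_{m-n}(E(f);\widetilde\varphi)$$
([HQ, 3.1], [Ko, 3.8]). Here paths to the base points and a local orientation are fixed once and for all. A based homotopy $F$ does not change this fibre, so $F_*$ becomes the identity.

*Proof of theorem 1.1(a) and (b).* Evaluation at the two base points gives fibrations $\mathcal M\to Q^2$ and $\mathcal L\to Q^2-\Delta$, where $\Delta$ is the diagonal. The second is a fibration by isotopy extension. The pair $(Q^2,Q^2-\Delta)$ is $n$-connected, and $n\ge3$.

For (a), choose a based map $f$ with the prescribed homotopy classes. Take $F$ and $\hat f$ as in theorem 4.3(a). Deform the track of the base points off $\Delta$, relative to its ends, and lift its reverse to a link homotopy starting at $\hat f$. This leads to a based link map. The composite homotopy from $f$ has a contractible track, so it can be deformed into a based homotopy. Hence the new link map has the prescribed invariants.

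For (b), let $f$ and $\hat f$ have the same invariants, and join them by a based homotopy. Theorem 4.3(b) deforms it into a link homotopy. The track of the base points is contractible in $Q^2$, hence in $Q^2-\Delta$. So $f$ and $\hat f$ lie in the same component of the fibre of $\mathcal L\to Q^2-\Delta$. ∎

We now construct the counterexamples. They are detected by multiple points of a projection. For a related passage from link maps to maps without triple points, see Melikhov [Me].

Put $A_1=A_3=S^{m_1}$ and $A_2=A_4=S^{m_2}$, with indices in $\mathbb Z_4$. Consider maps $g_i'$ from $B\times A_i$ to an $n$-manifold, where $B$ is a compact parameter manifold. Let
$$C_i\subset B\times A_i\times A_{i+1},\qquad Z\subset B\times A_1\times A_2\times A_3\times A_4$$
be the locus where $g_i'=g_{i+1}'$ and the locus of quadruple points, respectively. In general position, $Z$ is the transverse intersection of the preimages of any three of the $C_i$.

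A *lift* is a choice of real functions $g_i''$ with $g_i''\ne g_{i+1}''$ on $C_i$. It defines a family of link maps of $A_1\amalg A_3$ and $A_2\amalg A_4$. Let $C_i^*$ be the open and closed part of $C_i$ where $g_i''>g_{i+1}''$. Call the lift *cyclic* if all $C_i^*$ are empty. For $J\subset\mathbb Z_4$ let $Z_J$ consist of the points of $Z$ which project into $C_i^*$ for every $i\in J$.

**Lemma 5.1.** *(a) If $Z$ is empty, a cyclic lift exists.*

*(b) For any lift, each point of $Z$ lies in an odd number of the sets $Z_J$ with $\emptyset\ne J\ne\mathbb Z_4$.*

*Proof.* (a) On the product of $B$ and the target, choose a partition of unity $(\lambda_j)$ such that $\lambda_j$ vanishes on the track of $g_j'$. Put
$$g_i''(t,x)=\sum_j r(i-j)\,\lambda_j(t,g_i'(t,x)),$$
where $r(\cdot)\in\{0,1,2,3\}$ is the residue mod $4$. On $C_i$ the function $\lambda_{i+1}$ vanishes, so $g_{i+1}''-g_i''=1$ there.

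(b) Four real numbers cannot increase cyclically or decrease cyclically. So a point of $Z$ projects into exactly $j$ of the sets $C_i^*$, with $1\le j\le3$. It then lies in $2^j-1$ of the sets $Z_J$. ∎

*Proof of theorem 1.1(c).* Put $s=2m-3n+1\ge0$ and $a=m_1-s$. The inequalities $m_i\le n-2$ give
$$s+5\le m_i,\qquad m_i+1<n<m.\tag{5.2}$$
Let $N_0=\mathbb R^{n-1}$ if $s=0$, and $N_0=S^{s+1}\times\mathbb R^{n-s-2}$ if $s>0$. We take $N=S^1\times N_0$, which is parallelizable. Let $\widetilde N=\mathbb R\times N_0$ be its cyclic cover, $T$ the generating deck translation, and $U=(0,1)\times N_0$.

*Step 1: four spheres.* Embed $A_2,A_3,A_4$ in a small ball in $U$, in general position and with nonempty triple intersection $\Theta$. This is possible because the sum of their codimensions is $a+1\le n$. Let $\mu:S^a\to U-\Theta$ be the boundary of a small normal disc of $\Theta$.

If $s=0$, put $g_1'=\mu$. If $s>0$, choose a based map $\iota:S^{s+1}\to U-\Theta$ which generates $\pi_{s+1}(U)$. Let $g_1'$ be the Whitehead product
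$$[\mu,\iota]:\ S^{m_1}=(D^a\times S^s)\cup(S^{a-1}\times D^{s+1})\longrightarrow U-\Theta.$$
In both cases the four maps have no quadruple point.

Define a nulhomotopy $G$ of the four maps in $U$ as follows. First contract $\mu$ across the normal disc. This creates transverse quadruple points at a single moment. They form a point if $s=0$, and the sphere $\{0\}\times S^s\subset A_1$ if $s>0$. Afterwards $g_1'$ is nulhomotopic in $U-\Theta$; contract it there to a point outside the small ball. Finally contract the other three spheres within the ball.

Perturb the $g_i'$ slightly into general position, and choose a cyclic lift $g_i=(g_i',g_i'')$ by lemma 5.1(a).

*Step 2: the link map.* Join $g_1$ to $Tg_3$, and $g_2$ to $T^2g_4$, by arcs in $\widetilde N\times\mathbb R$. Composing with the pinch maps $S^{m_i}\to S^{m_i}\cup I\cup S^{m_i}$ gives maps $\tilde f_1$ and $\tilde f_2$. Let $f_1,f_2$ be their projections to $N\times\mathbb R$. Since $m_i+1<n$, we can arrange that the image in $N$ of each arc misses the image of the other component. Then $f$ is a link map with nulhomotopic components.

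Each of $C_+(f)$ and $C_-(f)$ consists of two pieces. Each piece is the full coincidence locus of $f_1'$ and $f_2'$ on a product of two discs whose boundaries are mapped to points. Contract the map on the first disc relative to its boundary. Since $m_1+1<n$, this contraction can avoid the image of the boundary of the second disc. Its coincidence locus is then a nulbordism of the piece in $E(f)$. Hence $\widetilde\omega_\pm(f)=0$.

*Step 3: a loop of maps.* Suppose that $f$ is $\varepsilon$-unlinkable. Then it is link homotopic to a constant link map, whose two values we may take to be distinct in $N$. Lift this link homotopy, starting from
$$h_1=\tilde f_1,\qquad h_2=\tilde f_2,\qquad h_3=T^{-1}\tilde f_1,\qquad h_4=T^{-2}\tilde f_2.$$
The map $h_i$ consists of $g_i$, an arc, and a second sphere. The four second spheres lie over the distinct blocks $TU$, $T^2U$, $T^{-1}U$, $T^{-2}U$.

Thus $h_i$ and $h_{i+1}$ cross only where $g_i$ and $g_{i+1}$ do, and $(h_i)$ is a cyclic lift. Contract the second spheres within their blocks, one at a time, and retract the arcs along themselves. This deforms $(h_i')$ into $(g_i')$ without quadruple points.

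Now combine this deformation, the homotopy $G$, a motion of four points without quadruple points, and the projection of the lifted link homotopy. We obtain maps $H_i:B\times A_i\to\widetilde N$ with $B=S^1$, which we put in general position by a small perturbation. Their quadruple locus is a closed $s$-manifold
$$Z=Z^0\amalg Z^1,$$
where $Z^0$ lies over the arc $B_0\subset B$ of the link homotopy and $Z^1$ comes from $G$.

Over $B_0$ we have a lift, and it is cyclic over $\partial B_0$. So the sets $C_i^*$, which are defined over $B_0$, are closed manifolds. The same holds for the sets $Z_J\subset Z^0$.

*Step 4: a cohomology class on $Z$.* We use singular cochains with coefficients in $\mathbb Z_2$. If $s=0$, put $\beta=1\in H^0(Z)$.

If $s>0$, let $\kappa$ be a cocycle which represents the generator of $H^{s+1}(\widetilde N)$. By (5.2), $H^{s+1}(B\times A_i)=0$, so $H_i^*\kappa$ is the coboundary of a cochain $b_i$. The sum $b_i+b_{i+1}$ is a cocycle on $C_i$; call its class $\beta_i$. On $Z$ put
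$$\beta=\beta_1=\beta_2+\beta_3+\beta_4.$$

We claim that in both cases
$$\langle\beta,[Z^1]\rangle=1.\tag{5.3}$$
By bordism invariance we may compute with the unperturbed homotopy $G$. For $s=0$ the claim is clear. For $s>0$, the sphere $\{0\}\times S^s$ bounds a disc in $A_1$. It is the union of (a radius of $D^a$) $\times\,S^s$ and of (the end point of that radius) $\times\,D^{s+1}$. At the moment of crossing, the boundary of this disc is mapped to a point, and the disc represents the class of $\iota$. The projection of $Z^1$ to $B\times A_2$ is constant. Hence $\langle b_1+b_2,[Z^1]\rangle=\langle\kappa,[\iota]\rangle=1$.

*Step 5: the contradiction.* Let $Z'$ be either $Z$ or one of the sets $Z_J$ with $\emptyset\ne J\ne\mathbb Z_4$. Then $Z'$ is the transverse intersection of the preimages of three closed manifolds, each of the form $C_i$ or $C_i^*$. By (5.2),
$$H^n(B\times A_i\times A_{i+1})=0,$$
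so the Poincaré duals of all three preimages vanish.

On $Z'$, the class $\beta$ is a sum of classes each of which extends over one of these three preimages. The value of such a summand on $[Z']$ is obtained by multiplying it, on that preimage, with the duals of the other two. Therefore $\langle\beta,[Z']\rangle=0$.

By lemma 5.1(b) it follows that $\langle\beta,[Z^0]\rangle=\sum_J\langle\beta,[Z_J]\rangle=0$. Since also $\langle\beta,[Z]\rangle=0$, this contradicts (5.3).

So $f$ is not $\varepsilon$-unlinkable. After an ambient isotopy it is based. It then has the same invariants as the constant link map, but is not link homotopic to it. ∎

The same parity argument shows that the estimate in theorem 1.3 is exact.

**Proposition 5.4.** *Let $M_i=S^{m_i}\amalg S^{m_i}$ with $0\le m_i\le q-2$, and let $Q=\mathbb R^q$. If $3q-2m-4\ge0$, then $\mathcal L\subset\mathcal F$ is not $(3q-2m-3)$-connected.*

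*Proof.* Write $q=n+1$ and $k=3q-2m-3=3n-2m$. Choose linear subspaces $P_i\subset\mathbb R^n$ with $\dim P_i=\dim A_i$ and $\bigcap P_i=0$. This is possible because their codimensions add up to $n+k$.

Generic translates of the $P_i$ have no common point. Inversion in the unit sphere turns them into round spheres $A_i$ which are tangent to $P_i$ at $0$ and have no other common point. Translate these spheres by the four components of a parameter $t\in B$. Here $B$ is a small $k$-ball in a linear complement of $\prod P_i\oplus(\text{diagonal})$ in $(\mathbb R^n)^4$. The resulting family $(g_i')$ has exactly one quadruple point. It is transverse and lies over $t=0$.

Choose a cyclic lift over $\partial B$, and extend the functions $g_i''$ over $B$ arbitrarily. For each pair of adjacent spheres, extend the end point function $e''$ from $\partial B$ so that its crossings have the same sign as over $\partial B$. This is a convex condition. With vertical paths $\gamma$ we obtain a map $(B,\partial B)\to(\mathcal F,\mathcal L)$.

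Suppose that it can be deformed into $\mathcal L$ relative to $\partial B$. Put the resulting family of link maps in general position. Applying (4.1) to the deformation shows that each $C_i^*$ bounds in the interior of $B\times A_i\times A_{i+1}$. So each $Z_J$ with $\emptyset\ne J\ne\mathbb Z_4$ has an even number of points. By lemma 5.1(b), so has $Z$. But the parity of $Z$ is invariant under homotopies relative to $\partial B$, and it was odd. ∎
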